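\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ai}{\mathbf{A}_\infty}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of good-$\lambda$ and Muckenhoupt--Wheeden type bounds for quasilinear equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the weighted good-$\lambda$ inequality and the Muckenhoupt--Wheeden type gradient bound of Nguyen and Phuc for $p$-Laplace type equations with measure data on Reifenberg flat domains. The main simplification is in the comparison between a solution and its $A$-harmonic replacement. We truncate their difference around a median, bound the error by the energy of the replacement, and then absorb that energy. One argument covers interior and boundary balls and all $1<p<n$, including the original range $\frac{3n-2}{2n-1}<p\le 2-\frac1n$.
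\end{abstract}

\tableofcontents

\section{Introduction and main results}

This article is about global weighted estimates for the gradient of a solution to
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
-\dv(A(x,\nabla u))&=&\mu&\text{in }\Om,\\
u&=&0&\text{on }\partial\Om,
\end{array}\right.
\end{equation}
where $\Om\subset\RR^n$, $n\ge2$, is open and bounded and $\mu$ is a finite signed measure on $\Om$. Our aim is a simpler proof of the main estimates of Nguyen and Phuc \cite[Theorems 1.4 and 1.5]{NP1}.

The vector field $A:\RR^n\times\RR^n\to\RR^n$ is measurable in $x$, continuous in $\xi$, and $C^1$ in $\xi\neq0$. For a.e.\ $x$, all $\xi\ne0$ and all $\zeta\in\RR^n$ it obeys
\begin{equation}\label{str}
\begin{gathered}
|A(x,\xi)|\le\Lambda|\xi|^{p-1},\qquad |\nabla_\xi A(x,\xi)|\le\Lambda|\xi|^{p-2},\\
\langle\nabla_\xi A(x,\xi)\zeta,\zeta\rangle\ge\Lambda^{-1}|\xi|^{p-2}|\zeta|^2 .
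\end{gathered}
\end{equation}
The range considered in \cite{NP1} is $\frac{3n-2}{2n-1}<p\le2-\frac1n$. Neither endpoint plays a role below, so we assume only that $1<p<n$. We put
\[
\gamma_*=\frac{n(p-1)}{n-1},\qquad\text{so that}\quad 0<\gamma_*<p .
\]
The hypotheses on the coefficients and the domain, and the notion of solution, are those of \cite{NP1}.

\begin{definition}
For a ball $B$ let $\overline A_B(\xi)=\fint_BA(x,\xi)\,dx$ and
\[
\Theta(A,B)(x)=\sup_{\xi\ne0}\frac{|A(x,\xi)-\overline A_B(\xi)|}{|\xi|^{p-1}} .
\]
We write $[A]_{R_0}$ for the supremum of $\fint_B\Theta(A,B)\,dx$ over all balls of radius at most $R_0$.
\end{definition}

\begin{definition}\label{def-flat}
The set $\Om$ is $(\delta,R_0)$-Reifenberg flat if for each $z\in\partial\Om$ and $0<r\le R_0$ there is a unit vector $e$ such that
\[
B_r(z)\cap\{x:\langle x-z,e\rangle>\delta r\}\subset B_r(z)\cap\Om\subset\{x:\langle x-z,e\rangle>-\delta r\}.
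\]
\end{definition}

Let $T_k(s)=\max\{-k,\min\{s,k\}\}$. Split $\mu=\mu_0+\mu_s$, where $\mu_0$ vanishes on sets of zero $p$-capacity and $\mu_s$ is concentrated on such a set. If all truncations of $u$ lie in $W^{1,p}_0(\Om)$, then $\nabla u$ is defined by $\nabla T_j(u)=\chi_{\{|u|<j\}}\nabla u$.

\begin{definition}[\cite{DMOP}]\label{def-ren}
A measurable, a.e.\ finite function $u$ is a renormalized solution of \eqref{eq} if the following hold. First, $T_j(u)\in W_0^{1,p}(\Om)$ for all $j>0$, and $|\nabla u|\in L^\gamma(\Om)$ for $0<\gamma<\gamma_*$. Second, there are finite nonnegative measures $\lambda_j^\pm$, concentrated on $\{u=\pm j\}$ and vanishing on sets of zero $p$-capacity, such that $\lambda_j^\pm\to\mu_s^\pm$ narrowly and
\[
\int_\Om\langle A(x,\nabla T_j(u)),\nabla\varphi\rangle\,dx=\int_\Om\varphi\,d\mu_j,\qquad \mu_j:=\chi_{\{|u|<j\}}\mu_0+\lambda_j^+-\lambda_j^-,
\]
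for all $\varphi\in W_0^{1,p}(\Om)\cap L^\infty(\Om)$.
\end{definition}

Narrow convergence means convergence against bounded continuous functions on $\Om$. Functions and measures on $\Om$ are always extended by zero. We use the maximal functions
\[
\M(f)(x)=\sup_{\rho>0}\fint_{B_\rho(x)}|f|\,dy,\qquad \M_1(\mu)(x)=\sup_{\rho>0}\frac{|\mu|(B_\rho(x))}{\rho^{n-1}} .
\]
A positive $w\in L^1_{\rm loc}(\RR^n)$ belongs to $\Ai$, with constants $[w]_{\Ai}=(C_w,\nu)$, if $w(E)\le C_w(|E|/|B|)^\nu w(B)$ for all balls $B$ and measurable $E\subset B$. Here $w(E)=\int_Ew\,dx$.

\begin{theorem}\label{thm-MW}
Let $1<p<n$ and $w\in\Ai$. Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(0)=0$ and $\Phi(2t)\le c_\Phi\Phi(t)$ for all $t\ge0$. There is $\delta=\delta(n,p,\Lambda,c_\Phi,[w]_{\Ai})\in(0,1)$ with the following property. If $\Om$ is $(\delta,R_0)$-Reifenberg flat and $[A]_{R_0}\le\delta$ for some $R_0>0$, then every renormalized solution of \eqref{eq} satisfies
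\[
\int_\Om\Phi(|\nabla u|)\,w\,dx\le C\int_\Om\Phi\big(\M_1(\mu)^{\frac1{p-1}}\big)\,w\,dx ,
\]
where $C=C(n,p,\Lambda,c_\Phi,[w]_{\Ai},\diam(\Om)/R_0)$.
\end{theorem}

As in \cite{NP1}, this is obtained by integrating a good-$\lambda$ inequality.

\begin{theorem}\label{thm-GL}
Let $1<p<n$ and $0<\gamma<\gamma_*$. There is $\Lambda_0=\Lambda_0(n,p,\Lambda,\gamma)>1$ such that for all $w\in\Ai$, $\ep>0$ and $R_0>0$ there are $\delta_1,\delta_2\in(0,1)$ with the following property. If $\Om$ is $(\delta_1,R_0)$-Reifenberg flat and $[A]_{R_0}\le\delta_1$, then
\begin{align*}
&w\big(\Om\cap\{\M(|\nabla u|^\gamma)^{\frac1\gamma}>\Lambda_0\lambda,\ \M_1(\mu)^{\frac1{p-1}}\le\delta_2\lambda\}\big)\\
&\qquad\le\ep\,w\big(\Om\cap\{\M(|\nabla u|^\gamma)^{\frac1\gamma}>\lambda\}\big)
\end{align*}
for every renormalized solution $u$ of \eqref{eq} and every $\lambda>0$. The number $\delta_1$ depends only on $n,p,\Lambda,\gamma,\ep,[w]_{\Ai}$, and $\delta_2$ only on these and $\diam(\Om)/R_0$.
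\end{theorem}

These statements contain \cite[Theorems 1.4 and 1.5]{NP1}, where $\gamma$ is a particular number in $(\frac{2-p}2,\gamma_*)$. Bounds of this type go back to Muckenhoupt and Wheeden \cite{MW} for Riesz potentials. Mingione \cite{Mi2} brought $\M_1$ into the quasilinear theory, and Phuc \cite{Ph} proved the weighted bound for $p>2-\frac1n$. The range $1<p\le\frac{3n-2}{2n-1}$ was reached in \cite{NP3}. Thus our contribution is the proof, not the range of $p$.

The difficulty in the singular case is to compare $u$ with its $A$-harmonic replacement $h$ in a ball, when $\nabla u$ is controlled only in $L^\gamma$ with $\gamma<1$. The comparison estimates of \cite{Mi1,DM} require $p>2-\frac1n$. In \cite{NP1} the equation is tested with truncated powers of $u-h$, and several exponents have to be balanced. The shorter arguments of \cite{NP2} and of Dong and Zhu \cite{DZ} bootstrap a weak norm of $u-h$. They leave $\fint|\nabla u|^{2-p}$ on the right-hand side, which is usable only if $2-p<\gamma_*$, that is, $p>\frac{3n-2}{2n-1}$. To go lower, \cite{NP3} introduces mixed norms, with a Sobolev embedding and a reverse H\"older inequality in those norms. The recent work \cite{DKM} still relies on \cite{Mi1,DM,NP3} according to the size of $p$.

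We replace these arguments by two observations.
\begin{enumerate}
\item The error caused by the singularity of the operator can be bounded by $\ep^p|\nabla h|^p$, with no reference to $\nabla u$. If $u-h$ is truncated around a median instead of around $0$, the classical level set argument then works on \emph{every} ball, and leaves $\ep$ times the energy of $h$ on that ball (Lemma \ref{lem-comp}).
\item Since this holds on every ball, the energy of $h$ can be absorbed by means of its own reverse H\"older inequality (Lemma \ref{lem-energy}).
\end{enumerate}
The passage to Theorem \ref{thm-GL} is also shorter. It takes one Vitali covering, with no separate interior and boundary cases and no weighted Krylov--Safonov lemma.

The individual tools are known. The level set argument is due to B\'enilan et al.\ \cite{BBG}. Normalization by a median is customary for Neumann problems \cite{ACMM,BGM}, and a weak type bound from shifted truncations also appears in \cite[Lemma 2.13]{SOLA}. Absorption over a family of balls is a standard device \cite{Si}, and \cite{NP3} also uses interpolation and a reverse H\"older inequality to remove its mixed norm. Approximation by Lipschitz functions follows \cite{CP,BW,MP,Ph}, the use of $T_j(u)$ follows \cite{NP1}, and the covering is in the spirit of \cite{CF,MW}. Lemmas \ref{lem-RH} and \ref{lem-Lip} are versions of known facts about the homogeneous equation, which \cite{NP1} quotes without proof. We prove them too. Consequently the only regularity theory we quote is Gehring's lemma and the Lipschitz bound for homogeneous equations independent of $x$.

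Section \ref{sec2} contains the local estimates. Theorem \ref{thm-GL} is proved in Section \ref{sec3} and Theorem \ref{thm-MW} in Section \ref{sec4}.

\section{Local estimates in the interior and at the boundary}\label{sec2}

Fix $0<\gamma<\gamma_*$. In this section constants $C$ depend only on $n,p,\Lambda,\gamma$, and a subscript indicates a further dependence. For a ball $B$ of radius $r_B$, let $tB$ be the concentric ball of radius $tr_B$, and set
\[
\|f\|_{s,B}=\Big(\fint_B|f|^s\,dx\Big)^{\frac1s},\qquad m(B)=\Big(\frac{|\mu|(\overline B)}{r_B^{\,n-1}}\Big)^{\frac1{p-1}} .
\]
Throughout, $\Om$ is $(\delta,R_0)$-Reifenberg flat with $\delta\le\frac12$. Hence
\begin{equation}\label{dens}
\min\{|B_r(z)\cap\Om|,\,|B_r(z)\setminus\Om|\}\ge c(n)r^n\qquad(z\in\partial\Om,\ r\le R_0).
\end{equation}
We use three classical results.

\begin{description}
\item[(S)] \emph{Sobolev--Poincar\'e inequality.} Let $1\le q<n$ and $f\in W^{1,q}(B)$. If both $\{f\ge0\}$ and $\{f\le0\}$ have measure at least $\kappa|B|$, then
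\[
\|f\|_{\frac{nq}{n-q},B}\le C(n,q,\kappa)\,r_B\|\nabla f\|_{q,B}.
\]
This follows from the usual form, because the mean $f_B$ satisfies $\kappa|f_B|\le\fint_B|f-f_B|$.

\item[(G)] \emph{Gehring's lemma} \cite[Chapter 6]{Giu}. Let $0<q<p$ and $f\in L^p(2B)$. Suppose that $\|f\|_{p,B'}\le K\|f\|_{q,2B'}$ whenever $2B'\subset2B$. Then $\|f\|_{s,B}\le K'\|f\|_{p,2B}$ for some $s>p$ and $K'$ depending only on $n,p,q,K$.

\item[(L)] \emph{Lipschitz bound.} Let $\overline A=\overline A(\xi)$ satisfy \eqref{str} and let $P$ be an open half-space. If $H\in W^{1,p}(B)$ vanishes a.e.\ in $B\setminus P$ and $\dv\overline A(\nabla H)=0$ in $B\cap P$, then
\[
\|\nabla H\|_{L^\infty(\frac12B)}\le C(n,p,\Lambda)\|\nabla H\|_{p,B}.
\]
For $B\subset P$ see \cite{DB,To}. For $B$ centered on $\partial P$ see \cite{Lie}, or the statement in \cite[Theorem 2.8]{TN}. In general, use the first case on $B_{r_B/10}(x)$ if $x\in\frac12B\cap P$ has distance at least $r_B/10$ from $\partial P$. Otherwise use the second case on the ball of radius $r_B/4$ about the projection of $x$ onto $\partial P$.
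\end{description}

Conditions \eqref{str} give the standard inequality
\[
\langle A(x,\xi)-A(x,\zeta),\xi-\zeta\rangle\ge C^{-1}(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2 .
\]
If $0<\ep\le1$ and $|\xi-\zeta|>\ep|\zeta|$, then $|\xi-\zeta|\le|\xi|+|\zeta|\le3\ep^{-1}|\xi-\zeta|$. Therefore, for all $\xi,\zeta$,
\begin{equation}\label{mono}
|\xi-\zeta|^p\le\ep^p|\zeta|^p+C_\ep\langle A(x,\xi)-A(x,\zeta),\xi-\zeta\rangle .
\end{equation}

Until Proposition \ref{prop}, $u\in W_0^{1,p}(\Om)$ is a distributional solution of \eqref{eq}. For an open set $U\subset\Om$, the \emph{replacement of $u$ in $U$} is the unique $h\in u+W_0^{1,p}(U)$ that is $A$-harmonic in $U$, meaning that $\dv A(x,\nabla h)=0$ there. Then $h\in W^{1,p}_0(\Om)$, and for bounded $\varphi\in W_0^{1,p}(U)$,
\begin{equation}\label{test}
\int\langle A(x,\nabla u)-A(x,\nabla h),\nabla\varphi\rangle\,dx\le\|\varphi\|_{L^\infty}|\mu|(U).
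\end{equation}
To see this, approximate $\varphi$ in $W^{1,p}$ by functions in $C_c^\infty(U)$ with the same bound.

In the first lemma no relation between $B$ and $U$ is assumed.

\begin{lemma}\label{lem-comp}
Let $h$ be the replacement of $u$ in $U$. For every ball $B\subset\RR^n$ and every $0<\ep\le1$,
\[
\|\nabla(u-h)\|_{\gamma,B}\le\ep\|\nabla h\|_{p,B}+C_\ep\Big(\frac{|\mu|(U)}{r_B^{\,n-1}}\Big)^{\frac1{p-1}} .
\]
\end{lemma}

\begin{proof}
Let $v=u-h$ and $r=r_B$, and let $c$ be a median of $v$ on $B$. The function $\varphi=T_k(v-c)+T_k(c)$ is a Lipschitz function of $v$ that vanishes at $v=0$. So $\varphi\in W_0^{1,p}(U)$, and $|\varphi|\le2k$. For this $\varphi$ the integrand in \eqref{test} is nonnegative. Restricting it to $B$ and using \eqref{mono}, we get
\[
\|\nabla T_k(v-c)\|_{p,B}^p\le\ep^p\|\nabla h\|_{p,B}^p+C_\ep\,k\,r^{-n}|\mu|(U)\qquad(k>0).
\]
Put $a=\ep\|\nabla h\|_{p,B}+(C_\ep r^{1-n}|\mu|(U))^{\frac1{p-1}}$. If $a=0$, then $\nabla v=0$ in $B$. Otherwise take $k=\tau ar$ with $\tau\ge1$, so that the right-hand side is at most $2\tau a^p$.

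Since $0$ is a median of $T_k(v-c)$, inequality (S) applies to this function. With Chebyshev's inequality it gives
\begin{align*}
\frac{|B\cap\{|\nabla v|>ta\}|}{|B|}
&\le\frac{|B\cap\{|v-c|\ge k\}|}{|B|}+\frac{\|\nabla T_k(v-c)\|_{p,B}^p}{(ta)^p}\\
&\le\Big(\frac{Cr\tau^{1/p}a}{k}\Big)^{\frac{np}{n-p}}+\frac{2\tau}{t^p}
=C\tau^{-\frac{n(p-1)}{n-p}}+\frac{2\tau}{t^p}.
\end{align*}
For $t\ge1$ choose $\tau=t^{\frac{n-p}{n-1}}$. The bound becomes $Ct^{-\gamma_*}$. As $\gamma<\gamma_*$, integration in $t$ yields $\|\nabla v\|_{\gamma,B}\le Ca$. Finally, replace $\ep$ by $\ep/C$.
\end{proof}

Next comes the usual reverse H\"older inequality.

\begin{lemma}\label{lem-RH}
Let $q=\max\{1,\frac{np}{n+p}\}$, so that $q<p$. If $r_B\le R_0$ and $h\in W_0^{1,p}(\Om)$ is $A$-harmonic in $\Om\cap2B$, then $\|\nabla h\|_{p,B}\le C\|\nabla h\|_{q,2B}$.
\end{lemma}

\begin{proof}
We may assume that $B$ meets $\Om$. If $\frac32B\subset\Om$, let $c$ be a median of $h$ on $2B$. Otherwise let $c=0$. In that case $\frac32B$ meets $\partial\Om$, and by \eqref{dens} $h$ vanishes on a fixed fraction of $2B$. In both cases we may test with $(h-c)\psi^p$, where $0\le\psi\in C_c^\infty(\frac32B)$, $\psi=1$ on $B$ and $|\nabla\psi|\le C/r_B$. This gives Caccioppoli's inequality $\|\nabla h\|_{p,B}\le Cr_B^{-1}\|h-c\|_{p,2B}$. Now apply (S) to $h-c$, noting that $\frac{nq}{n-q}\ge p$.
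\end{proof}

Together, the two lemmas control the interior energy of $h$ by the $L^\gamma$ size of $\nabla u$.

\begin{lemma}\label{lem-energy}
If $r_B\le R_0$ and $h$ is the replacement of $u$ in $\Om\cap B$, then
\[
\|\nabla h\|_{p,\frac14B}\le CN,\qquad\text{where}\quad N=\|\nabla u\|_{\gamma,B}+m(B).
\]
\end{lemma}

\begin{proof}
Let
\[
S=\sup\big\{(r_{B'}/r_B)^{n/\gamma}\|\nabla h\|_{p,B'}:\ B'\text{ a ball with }4B'\subset B\big\}.
\]
Since $\gamma<p$, we have $S\le\|\nabla h\|_{p,B}<\infty$. Fix such a ball $B'$, put $\sigma=r_{B'}/r_B$, and let $0<\theta<1$. Use Lemma \ref{lem-RH}, and bound the $L^q$ average by the $L^p$ and $L^\gamma$ averages with H\"older's and Young's inequalities. For some $C_\theta\ge1$ this gives
\[
\|\nabla h\|_{p,B'}\le\theta\|\nabla h\|_{p,2B'}+C_\theta\big(\|\nabla u\|_{\gamma,2B'}+\|\nabla(u-h)\|_{\gamma,2B'}\big).
\]
Apply Lemma \ref{lem-comp} on $2B'$, with $U=\Om\cap B$ and $\ep=\theta/C_\theta$. Because $\frac{n-1}{p-1}<\frac n\gamma$, we obtain
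\[
\|\nabla h\|_{p,B'}\le2\theta\|\nabla h\|_{p,2B'}+C'_\theta\,\sigma^{-n/\gamma}N .
\]
Cover $2B'$ by $C(n)$ balls $B''$ of radius $r_{B'}/2$ centered in $2B'$. Each satisfies $4B''\subset4B'\subset B$, so $\|\nabla h\|_{p,2B'}\le C\sigma^{-n/\gamma}S$. It follows that $S\le2C\theta S+C'_\theta N$. Choosing $\theta$ small gives $S\le CN$. Now take $B'=\frac14B$.
\end{proof}

\begin{remark}
Although we do not need it, the comparison estimate follows in its familiar form. For $p<2$ the constant in \eqref{mono} is $C\ep^{p-2}$, so the constant in Lemma \ref{lem-comp} is $C\ep^{\frac{p-2}{p-1}}$. In the setting of Lemma \ref{lem-energy}, the choice $\ep=(m(B)/N)^{p-1}$, or $\ep\to0$ if $m(B)=0$, gives
\[
\|\nabla(u-h)\|_{\gamma,\frac14B}\le C\,m(B)+C\,m(B)^{p-1}\|\nabla u\|_{\gamma,B}^{2-p}
\]
for all $1<p<2$ and $0<\gamma<\gamma_*$. Unlike in \cite{NP1,NP3}, the ball on the left is smaller than the region of replacement.
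\end{remark}

The next lemma is the only place where the smallness of the flatness constant and of $[A]_{R_0}$ is used. It does not involve $\mu$.

\begin{lemma}\label{lem-Lip}
For each $0<\eta<1$ there is $\delta=\delta(n,p,\Lambda,\eta)\in(0,\frac12]$ with the following property. Let $\Om$ be $(\delta,R_0)$-Reifenberg flat and $[A]_{R_0}\le\delta$. Let $B$ be centered in $\Om$ with $2r_B\le R_0$, and let $h\in W_0^{1,p}(\Om)$ be $A$-harmonic in $\Om\cap2B$. Then some $H\in W^{1,p}(B)$ satisfies
\[
\|\nabla H\|_{L^\infty(\frac12B)}\le C\|\nabla h\|_{p,2B},\qquad\|\nabla(h-H)\|_{p,B}\le\eta\|\nabla h\|_{p,2B}.
\]
\end{lemma}

\begin{proof}
Let $\tau=4\delta r_B$. There is an affine function $\ell$ with $|\nabla\ell|=1$ and
\[
B\cap\{\ell>\tau\}\subset B\cap\Om\subset D:=B\cap\{\ell>0\}.
\]
If $B\subset\Om$, any such $\ell$ that is positive on $B$ will do. Otherwise use Definition \ref{def-flat} at a point $z\in B\cap\partial\Om$ with radius $2r_B$, and take $\ell=\langle x-z,e\rangle+\tau/2$.

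The field $\overline A=\overline A_B$ satisfies \eqref{str}. Let $H\in h+W_0^{1,p}(D)$ solve $\dv\overline A(\nabla H)=0$ in $D$, with $H=h=0$ on $B\setminus D$. Put
\[
\varphi=h-H,\qquad X=\|\nabla\varphi\|_{p,B},\qquad Y=\|\nabla h\|_{p,2B}.
\]
Let $\psi=\min\{1,(3-\ell/\tau)_+\}$ and $\Sigma=B\cap\{0<\ell<3\tau\}$. Since $\varphi\in W_0^{1,p}(D)$, integration along lines parallel to $\nabla\ell$ gives $\int_\Sigma|\varphi|^p\le(3\tau)^p\int_\Sigma|\nabla\varphi|^p$. Hence $\|\nabla(\psi\varphi)\|_{p,B}\le4X$.

Test the equation for $H$ with $\varphi$, and the equation for $h$ with $(1-\psi)\varphi\in W_0^{1,p}(\Om\cap B)$. This yields
\begin{align*}
I&:=\fint_B\langle\overline A(\nabla h)-\overline A(\nabla H),\nabla\varphi\rangle\,dx\\
&\phantom{:}=\fint_B\langle\overline A(\nabla h)-A(x,\nabla h),\nabla\varphi\rangle\,dx+\fint_B\chi_\Sigma\langle A(x,\nabla h),\nabla(\psi\varphi)\rangle\,dx .
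\end{align*}
The function $\omega=\Theta(A,B)+\chi_\Sigma$ is bounded by $2\Lambda+1$ and has mean at most $C\delta$ on $B$. By Lemma \ref{lem-RH} and (G), $\|\nabla h\|_{s,B}\le CY$ for some $s=s(n,p,\Lambda)>p$. Define $t\in(1,\infty)$ by $\frac1t+\frac{p-1}s+\frac1p=1$. H\"older's inequality gives
\[
I\le C\|\omega\|_{t,B}\|\nabla h\|_{s,B}^{p-1}X\le C\delta^{1/t}Y^{p-1}X .
\]
By \eqref{mono} for $\overline A$, with $\zeta=\nabla h$,
\[
X^p\le2^n\ep^pY^p+C_\ep\delta^{1/t}Y^{p-1}X .
\]
Use Young's inequality and choose first $\ep$ and then $\delta$ small, to get $X\le\eta Y$. In particular $\|\nabla H\|_{p,B}\le CY$, and (L) completes the proof.
\end{proof}

We now collect what is needed about renormalized solutions.

\begin{proposition}\label{prop}
Let $u$ be a renormalized solution of \eqref{eq}.
\begin{enumerate}
\item[\rm(i)] For every ball $B$ we have $\|\nabla u\|_{\gamma,B}\le C\big(r_B^{1-n}|\mu|(\Om)\big)^{\frac1{p-1}}$.
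\item[\rm(ii)] There is $C_0=C_0(n,p,\Lambda,\gamma)$, and for each $0<\eta<1$ there is $\delta=\delta(n,p,\Lambda,\gamma,\eta)\in(0,\frac12]$, with the following property. Let $\Om$ be $(\delta,R_0)$-Reifenberg flat and $[A]_{R_0}\le\delta$. Let $B$ be centered in $\Om$ with $16r_B\le R_0$, and let $\lambda>0$. If $\|\nabla u\|_{\gamma,16B}\le\lambda$ and $m(16B)\le\delta\lambda$, then
\[
\big\|(|\nabla u|-C_0\lambda)_+\big\|_{\gamma,B}\le C\eta\lambda .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Definition \ref{def-ren}, $u_j=T_j(u)\in W_0^{1,p}(\Om)$ solves \eqref{eq} with datum $\mu_j$, and $|\nabla u_j|$ increases to $|\nabla u|$. Also $|\mu_j|\le|\mu_0|+\lambda_j^++\lambda_j^-$, and the right-hand side converges narrowly to $|\mu|$. Hence
\begin{equation}\label{usc}
\limsup_{j\to\infty}|\mu_j|(K)\le|\mu|(K)\qquad\text{for every closed }K\subset\RR^n .
\end{equation}

(i) Apply Lemma \ref{lem-comp} to $u_j$ with $U=\Om$, for which $h=0$, and let $j\to\infty$.

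(ii) By \eqref{usc}, for large $j$ the quantity $m(16B)$ formed with $\mu_j$ is at most $2\delta\lambda$. Let $h$ be the replacement of $u_j$ in $\Om\cap16B$. Lemmas \ref{lem-energy} and \ref{lem-comp} give in turn
\[
\|\nabla h\|_{p,4B}\le C\lambda,\qquad\|\nabla(u_j-h)\|_{\gamma,B}\le C\eta\lambda+C_\eta\delta\lambda .
\]
Take $\delta\le\eta/C_\eta$ small enough for Lemma \ref{lem-Lip}. That lemma, applied on $2B$, provides $H$ with $|\nabla H|\le C_0\lambda$ a.e.\ in $B$ and $\|\nabla(h-H)\|_{p,2B}\le C\eta\lambda$. Thus, a.e.\ in $B$,
\[
(|\nabla u_j|-C_0\lambda)_+\le|\nabla(u_j-h)|+|\nabla(h-H)| .
\]
This proves the bound for $u_j$, and monotone convergence gives it for $u$.
\end{proof}

\section{The good-$\lambda$ inequality on Reifenberg flat domains}\label{sec3}

We use the following standard property of $\Ai$ weights \cite{CF}: if $E\subset B$ and $|E|\ge\kappa|B|$, then $w(B)\le C(n,\kappa,[w]_{\Ai})\,w(E)$. If $B$ is centered in $\Om$ and $r_B\le R_0$, then either $\frac12B\subset\Om$ or $\frac12B$ meets $\partial\Om$. In view of \eqref{dens}, $|B\cap\Om|\ge c(n)|B|$ in both cases. So for such balls
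\begin{equation}\label{wdens}
w(5B)\le C(n,[w]_{\Ai})\,w(B\cap\Om).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-GL}]
Write $G=\M(|\nabla u|^\gamma)^{1/\gamma}$ and $g=\M_1(\mu)^{1/(p-1)}$. With $C_0$ from Proposition \ref{prop}, define $\Lambda_0$ by
\[
\Lambda_0^\gamma=4^n+2^\gamma(2^nC_0^\gamma+1).
\]
Let $\eta\in(0,1)$ be a number to be chosen. Let $\delta_1$ be the corresponding $\delta$ of Proposition \ref{prop}(ii), and let $\delta_2\le\delta_1$. Set
\[
E=\Om\cap\{G>\Lambda_0\lambda,\ g\le\delta_2\lambda\},\qquad F=\{x\in\RR^n:G(x)>\lambda\},\qquad r_0=\frac{R_0}{160}.
\]
The set $F$ is open and contains $E$. To each $x\in E$ attach the ball with center $x$ and radius $\min\{r_0,\dist(x,\RR^n\setminus F)\}$. Vitali's covering lemma selects from these a countable disjoint family $B_i=B_{r_i}(x_i)\subset F$ with $E\subset\bigcup_i5B_i$.

We claim that, if $\delta_2$ is small enough,
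\begin{equation}\label{stop}
\fint_{B_\rho(x_i)}|\nabla u|^\gamma\,dx\le2^n\lambda^\gamma\qquad\text{for all }\rho\ge r_i .
\end{equation}
If $r_i<r_0$, there is $y\notin F$ with $|y-x_i|=r_i$, and \eqref{stop} follows from $B_\rho(x_i)\subset B_{2\rho}(y)$. Suppose that $r_i=r_0$. Since $g(x_i)\le\delta_2\lambda$, we have $|\mu|(\Om)\le\diam(\Om)^{n-1}(\delta_2\lambda)^{p-1}$. Proposition \ref{prop}(i) then gives
\[
\|\nabla u\|_{\gamma,B_\rho(x_i)}\le C\big(\diam(\Om)/r_0\big)^{\frac{n-1}{p-1}}\delta_2\lambda .
\]
We fix $\delta_2\le\delta_1$ so that this is at most $\lambda$, which proves \eqref{stop}.

Now $m(160B_i)\le g(x_i)\le\delta_1\lambda$. Together with \eqref{stop}, this allows us to apply Proposition \ref{prop}(ii) on $10B_i$ at the level $2^{n/\gamma}\lambda$. It shows that
\[
f_i=\chi_{10B_i}\big(|\nabla u|-2^{n/\gamma}C_0\lambda\big)_+\qquad\text{satisfies}\qquad\int f_i^\gamma\,dx\le C\eta^\gamma\lambda^\gamma|B_i| .
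\]
Let $y\in5B_i$. If $\rho\ge5r_i$, then $B_\rho(y)\subset B_{2\rho}(x_i)$, and \eqref{stop} bounds the mean of $|\nabla u|^\gamma$ on $B_\rho(y)$ by $4^n\lambda^\gamma$. If $\rho<5r_i$, then $B_\rho(y)\subset10B_i$, where $|\nabla u|\le2^{n/\gamma}C_0\lambda+f_i$. Therefore
\[
G(y)^\gamma\le4^n\lambda^\gamma+2^\gamma\big(2^nC_0^\gamma\lambda^\gamma+\M(f_i^\gamma)(y)\big).
\]
By the choice of $\Lambda_0$, it follows that $\M(f_i^\gamma)>\lambda^\gamma$ on $E\cap5B_i$. The weak $(1,1)$ inequality gives $|E\cap5B_i|\le C\eta^\gamma|B_i|$. By the $\Ai$ condition and \eqref{wdens},
\[
w(E)\le C\eta^{\gamma\nu}\sum_iw(5B_i)\le C\eta^{\gamma\nu}\sum_iw(B_i\cap\Om)\le C\eta^{\gamma\nu}w(F\cap\Om),
\]
where $C=C(n,p,\Lambda,\gamma,[w]_{\Ai})$. It remains to choose $\eta$ with $C\eta^{\gamma\nu}\le\ep$.
\end{proof}

\section{Proof of Theorem \ref{thm-MW}}\label{sec4}

The last step is the usual integration of a good-$\lambda$ inequality, as in \cite{NP1}. We arrange it so that $\Phi$ need not be invertible.

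\begin{proof}[Proof of Theorem \ref{thm-MW}]
Take $\gamma=\gamma_*/2$ and keep the notation $G,g$. Both functions are finite a.e. All level sets below are taken in $\Om$. By the doubling condition, $\Phi(\Lambda_0s)\le K\Phi(s)$ for some $K=K(n,p,\Lambda,c_\Phi)\ge1$. Apply Theorem \ref{thm-GL} with $\ep=1/(2K)$, and put $\delta=\delta_1$ and $L=\Lambda_0/\delta_2$. Then
\begin{equation}\label{distr}
w(\{G>\sigma\})\le\ep\,w(\{\Lambda_0G>\sigma\})+w(\{Lg>\sigma\})\qquad(\sigma>0).
\end{equation}
Since $w(\Om)<\infty$, monotone limits extend \eqref{distr} to $\sigma=0$. They also give it for $\sigma>0$ with $\ge$ in place of $>$. For $t>0$ the set $\{s:\Phi(s)>t\}$ is empty or a half-line that does not contain $0$. Consequently
\[
w(\{\Phi(G)>t\})\le\ep\,w(\{\Phi(\Lambda_0G)>t\})+w(\{\Phi(Lg)>t\}).
\]
Integrate over $0<t<T$ and use $\min\{\Phi(\Lambda_0G),T\}\le K\min\{\Phi(G),T\}$. This gives
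\[
\int_\Om\min\{\Phi(G),T\}\,w\,dx\le\frac12\int_\Om\min\{\Phi(G),T\}\,w\,dx+\int_\Om\Phi(Lg)\,w\,dx .
\]
The left-hand side is finite, so we may absorb the first term on the right and let $T\to\infty$. The theorem follows, because $\Phi(Lg)\le C(c_\Phi,L)\Phi(g)$ and, by Lebesgue's differentiation theorem, $|\nabla u|\le G$ a.e.
\end{proof}

\begin{remark}
The weighted Lorentz bound \cite[Theorem 1.6]{NP1} also follows from \eqref{distr}. Raise it to the power $1/q$, multiply by $\sigma$, and take the quasi-norm of $L^s((0,T),d\sigma/\sigma)$. The left-hand side is finite. If $\ep$ is small in terms of $q,s,\Lambda_0$, absorption and $T\to\infty$ give $\|\nabla u\|_{L^{q,s}_w(\Om)}\le C\|g\|_{L^{q,s}_w(\Om)}$ for $0<q<\infty$ and $0<s\le\infty$. The applications in \cite{NP1} to compactness and to Riccati type equations are derived there from the statement of Theorem \ref{thm-MW}, and we do not repeat them.
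\end{remark}

\end{document}
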